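# Cointegrals on quasi-Hopf algebras of arbitrary dimension. Applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** An integral functional on a Hopf algebra is unique up to a scalar (Sullivan), and its existence forces the antipode to be bijective (Radford). For quasi-Hopf algebras both facts are known in finite dimension. We prove them in arbitrary dimension and over any field. If a quasi-Hopf algebra has a non-zero rational functional, then its antipode is bijective, its cointegrals form a line, and its rational dual is a free module of rank one. We deduce Radford's formula for $S^4$, and show that the existence of a cointegral depends only on the monoidal category of modules. We also show, without assuming that the antipode is bijective, that a quasi-Hopf algebra with a non-zero integral is finite dimensional.

## 1. Introduction

The theory of integrals on a Hopf algebra $H$ has three main results. The rational part of $H^*$ is non-zero exactly when $H$ has a non-zero integral functional [Sw]. Such a functional is unique up to a scalar [Su]. When it exists, the antipode is bijective [R].

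Drinfeld's quasi-Hopf algebras [D] are not coalgebras, so there are no comodules, and the fundamental theorem of coalgebras is not available. Hausser and Nill [HN] introduced quasi-Hopf bimodules as a substitute. They showed that the cointegrals on a finite dimensional quasi-Hopf algebra form a line. Bulacu and Caenepeel [BC] proved that in finite dimension the antipode is automatically bijective; see also [Sch]. They also found an equation for cointegrals that makes sense in any dimension, and proposed it as a definition, but did not investigate it beyond the finite dimensional case. The later studies [BC2, SS, BGR] assume finite dimension as well. For *dual* quasi-Hopf algebras, which do have comodules, Sullivan's theorem was extended in [BC] and Radford's in [BIR].

In this paper we treat the remaining case. In Section 4 we define a subspace $H^{*\mathrm{rat}}\subseteq H^*$ by one finite rank condition, in which $S^{-1}$ does not occur. It is the usual rational part if $H$ is a Hopf algebra, and it is all of $H^*$ if $H$ is finite dimensional.

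**Main Theorem.** *Let $H$ be a quasi-Hopf algebra over a field, with antipode not assumed to be bijective. Suppose that $H^{*\mathrm{rat}}\neq0$. Then:*

1. *the antipode is bijective;*
2. *the left cointegrals on $H$, in the sense of [BC], form a space of dimension one;*
3. *there is $\lambda\in H^*$ such that $h\mapsto\lambda(h\,\cdot)$ and $h\mapsto\lambda(\cdot\,h)$ are bijections from $H$ onto $H^{*\mathrm{rat}}$.*

*Conversely, if the antipode is bijective and $H$ has a non-zero left cointegral, then $H^{*\mathrm{rat}}\ne0$.*

This contains the theorems of Sullivan and Radford, as well as the finite dimensional results quoted above.

Section 3 concerns integrals in $H$ itself, and removes the bijectivity hypothesis from the finiteness theorem of [BC, §3]. Part (1) is proved in Section 4. Without $S^{-1}$, the rational dual is not a quasi-Hopf bimodule in the usual sense, so we work with a coaction that is coassociative only up to translations. Parts (2) and (3) are proved in Section 5, by dualizing twice. The comparison of left and right rational functionals through local units is modelled on [BDGN] and [VD]. Applications follow in Section 6.

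Our results describe cointegrals when they exist. We do not classify the quasi-Hopf algebras that have one, and we make no progress on the open semisimplicity problems in finite dimension.

## 2. Preliminaries

We work over a field $k$, omit summation signs, and use the conventions of [BC]. We write $\Delta(h)=h_1\otimes h_2$, $(\Delta\otimes\mathrm{id})\Delta(h)=h_{11}\otimes h_{12}\otimes h_2$, and so on. Copies of the reassociator $\Phi$ are written $X^1\otimes X^2\otimes X^3$, $Y^1\otimes Y^2\otimes Y^3$, and copies of $\Phi^{-1}$ are written with small letters. The maps $\Delta$ and $\varepsilon$ are algebra morphisms, $\varepsilon$ is a counit for $\Delta$, $\Phi$ is normalized, and

$$(\mathrm{id}\otimes\Delta)\Delta(h)=\Phi\,(\Delta\otimes\mathrm{id})\Delta(h)\,\Phi^{-1},\tag{2.1}$$

$$(1\otimes\Phi)(\mathrm{id}\otimes\Delta\otimes\mathrm{id})(\Phi)(\Phi\otimes1)=(\mathrm{id}\otimes\mathrm{id}\otimes\Delta)(\Phi)(\Delta\otimes\mathrm{id}\otimes\mathrm{id})(\Phi).\tag{2.2}$$

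The antipode $S$ is an algebra antimorphism, **not assumed bijective**. There are $\alpha,\beta\in H$ with

$$S(h_1)\alpha h_2=\varepsilon(h)\alpha,\qquad h_1\beta S(h_2)=\varepsilon(h)\beta,\tag{2.3}$$

$$X^1\beta S(X^2)\alpha X^3=1=S(x^1)\alpha x^2\beta S(x^3).\tag{2.4}$$

We normalize so that $\varepsilon(\alpha)=\varepsilon(\beta)=1$, and recall that $\varepsilon S=\varepsilon$.

Put $A=(\Phi\otimes1)(\Delta\otimes\mathrm{id}\otimes\mathrm{id})(\Phi^{-1})$ and $B=A^{-1}$, and let

$$\gamma=S(A^2)\alpha A^3\otimes S(A^1)\alpha A^4,\qquad \delta=B^1\beta S(B^4)\otimes B^2\beta S(B^3).$$

The Drinfeld twist and its inverse are

$$F=(S\otimes S)(\Delta^{\rm op}(x^1))\,\gamma\,\Delta(x^2\beta S(x^3)),\qquad F^{-1}=\Delta(S(x^1)\alpha x^2)\,\delta\,(S\otimes S)(\Delta^{\rm op}(x^3)).\tag{2.5}$$

Let $H_F$ be the twisted quasi-Hopf algebra. It has antipode $S$, comultiplication $\Delta_F=F\Delta(\cdot)F^{-1}$ and reassociator

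$$\Phi_F=(1\otimes F)(\mathrm{id}\otimes\Delta)(F)\,\Phi\,(\Delta\otimes\mathrm{id})(F^{-1})(F^{-1}\otimes1).$$

The following formulas do not require $S$ to be bijective; see [D] and [BC, §2]:

$$\Delta_F(S(h))=S(h_2)\otimes S(h_1),\qquad F\Delta(\alpha)=\gamma,\qquad\Delta(\beta)F^{-1}=\delta,\tag{2.6}$$

$$\Phi_F=S(X^3)\otimes S(X^2)\otimes S(X^1),\qquad \alpha_F=S(\beta),\qquad\beta_F=S(\alpha).\tag{2.7}$$

We use the elements

$$p=x^1\otimes x^2\beta S(x^3),\qquad q=S(x^1)\alpha x^2\otimes x^3,$$

$$T=X^1\otimes S(X^2)\alpha X^3,\qquad U=F^{-1}(T^2\otimes S(T^1)).$$

Axioms (2.1) and (2.3) give

$$\Delta(h_1)p(1\otimes S(h_2))=p(h\otimes1),\qquad (S(h_1)\otimes1)q\Delta(h_2)=(1\otimes h)q,\tag{2.8}$$

$$hT^1\otimes T^2=T^1h_{11}\otimes S(h_{12})T^2h_2.\tag{2.9}$$

Axioms (2.2)–(2.4) give

$$\Delta(T^1)p(1\otimes T^2)=T^1p^1_1\otimes S(p^1_2)T^2p^2=(X^1\beta S(X^2)\otimes1)q\Delta(X^3)=1\otimes1.\tag{2.10}$$

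These are the standard identities of [HN1], written without $S^{-1}$.

When $S$ is bijective, $U$ is the element used in [HN]. We need its properties in general.

**Lemma 2.1.** *For all $a\in H$ we have*

$$U(1\otimes S(a))=\Delta(S(a_1))U(a_2\otimes1),\qquad \Delta(S(p^1))U(p^2\otimes1)=F^{-1},\tag{2.11}$$

$$\Phi^{-1}(\mathrm{id}\otimes\Delta)(U)(1\otimes U)=(\Delta\otimes\mathrm{id})\big(\Delta(S(X^1))U\big)(X^2\otimes X^3\otimes1).\tag{2.12}$$

*Proof.* By (2.6),

$$\Delta(S(a))U(b\otimes 1)=F^{-1}\big(S(a_2)T^2b\otimes S(T^1a_1)\big).$$

Hence (2.11) follows from (2.9) and (2.10).

Multiply (2.12) on the left by $(F\otimes1)(\Delta\otimes\mathrm{id})(F)$, and use (2.6) and (2.7). The two sides become the images under $\mathrm{id}\otimes\mathrm{id}\otimes S$ of

$$S(x^3)T^2\otimes S(T^1_2x^2)T'^2\otimes T'^1T^1_1x^1$$

and

$$(S\otimes S)(\Delta^{\rm op}(Y^2X^1_2))\,\gamma\,\Delta(Y^3)(X^2\otimes X^3)\otimes Y^1X^1_1,$$

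where $T'$ is a second copy of $T$. We show that these two elements are equal.

The map $e:H\otimes H\to H$, $c\otimes d\mapsto S(c)\alpha d$, is a morphism of left $H$-modules when its target has the trivial action. Take five copies of the regular module, bracketed as $((1(23))4)5$. Apply $e$ to the pair $3,4$ and then to the pair $2,5$. Record these two outputs, followed by the factor $1$. By Mac Lane's coherence theorem, the result does not depend on the intermediate bracketings.

Evaluate this map on $1^{\otimes5}$. The route through $(((12)3)4)5$ and $((12)(34))5$ gives the first element. The route through $(1(23))(45)$ and $1((23)(45))$ gives the second, by the definition of $\gamma$. $\square$

**Lemma 2.2.** *Put $w=(S(X^3)\otimes X^1\beta S(X^2))F$. For all $c\in H$,*

$$(X^1\otimes c_1X^2)\,\Delta(\beta S(c_2X^3))=(\beta S(c)\otimes1)\,w.$$

*Proof.* By (2.2) and (2.3),

$$\delta=x^1\beta S(x^3_2Y^3)\otimes x^2Y^1\beta S(x^3_1Y^2).$$

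So (2.6) shows that the left hand side equals

$$\big(\beta S(c_{22}Y^3)\otimes c_1Y^1\beta S(c_{21}Y^2)\big)F.$$

Now apply (2.1) and (2.3). $\square$

The next lemma is extracted from [BC, §3].

**Lemma 2.3.** *Let $I$ be a two-sided ideal of $H$ with $\Delta(I)\subseteq H\otimes I$ or $\Delta(I)\subseteq I\otimes H$. Then $I=0$ or $I=H$.*

*Proof.* If $\varepsilon(I)=0$, then the counit property gives $I=0$. Otherwise (2.3) shows that $I$ contains $\alpha$ or $\beta$, and then $1\in I$ by (2.4). $\square$

## 3. Integrals in quasi-Hopf algebras

The following result is due to Sweedler [Sw] for Hopf algebras. For integrals in a quasi-Hopf algebra with bijective antipode, it was proved in [BC, §3].

**Theorem 3.1.** *A quasi-Hopf algebra with a non-zero finite dimensional one-sided ideal is finite dimensional. In particular, this holds if it has a non-zero integral, or if it is semisimple.*

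*Proof.* Passing to $H^{\rm op,cop}$ if necessary, we may assume that the ideal is a left ideal. Then

$$J=\{a\in H\mid\dim Ha<\infty\}$$

is a non-zero two-sided ideal.

Take $a\in J$, and choose a finite dimensional subspace $W$ with $q\Delta(Ha)\subseteq H\otimes W$. By (2.8),

$$(1\otimes h)q\Delta(a)=(S(h_1)\otimes1)q\Delta(h_2a)\in H\otimes W$$

for all $h\in H$. Therefore $q\Delta(a)\in H\otimes J$. By (2.10),

$$\Delta(a)=(X^1\beta S(X^2)\otimes1)\,q\Delta(X^3a)\in H\otimes J.$$

Lemma 2.3 gives $1\in J$, so $H$ is finite dimensional.

Finally, an integral spans a one-sided ideal. If $H$ is semisimple, a left ideal complementing $\ker\varepsilon$ has dimension one. $\square$

## 4. Rational functionals and the antipode

For $\varphi,\psi\in H^*$ and $a,b\in H$, put

$$\psi*\varphi=(\psi\otimes\varphi)\Delta,\qquad (a\rightharpoonup\varphi\leftharpoonup b)(h)=\varphi(bha).$$

We also write $K=S(H)$.

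**Definition 4.1.** A functional $\varphi\in H^*$ is *rational* if the map

$$H\to H,\qquad h\mapsto(\mathrm{id}\otimes\varphi)(q\Delta(h)U)$$

has finite rank. The space of rational functionals is denoted by $R=H^{*\mathrm{rat}}$.

For a Hopf algebra, $q=U=1\otimes1$, so this is the usual notion.

**Lemma 4.2.** *A functional $\varphi$ is rational if and only if $h\mapsto(\mathrm{id}\otimes\varphi)(x\Delta(h)y)$ has finite rank for all $x\in H\otimes H$ and $y\in F^{-1}(H\otimes K)$.*

*Proof.* The condition is sufficient because $U\in F^{-1}(H\otimes K)$.

Conversely, the span of the elements $(c\otimes1)q\Delta(d)$ is a left ideal by (2.8), and it contains $1\otimes1$ by (2.10). By (2.11), the span of the elements $\Delta(d')U(c'\otimes1)$ contains $F^{-1}$ and is stable under right multiplication by $H\otimes K$. Hence $x\Delta(h)y$ is a finite sum of expressions

$$(c\otimes1)\,q\Delta(dhd')U\,(c'\otimes1),$$

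with $c,d,c',d'$ independent of $h$. The conclusion follows. $\square$

Call $H$ *reduced* if $\Delta(K)\subseteq K\otimes K$, and if $\alpha$, $\beta$ and the tensor components of $\Phi^{\pm1}$ and $F^{\pm1}$ can be taken in $K$.

By (2.5)–(2.7), $H_F$ is reduced. Since the Drinfeld twist of $H_F$ is a unit of $K\otimes K$, Lemma 4.2 shows that $H$ and $H_F$ have the same rational functionals. They also have the same antipode. **For the rest of this section we may therefore assume that $H$ is reduced.** Lemma 4.2 then reads

$$R=\{\varphi\mid \dim H^**(a\rightharpoonup\varphi\leftharpoonup b)<\infty\text{ for all }a\in K,\ b\in H\}.\tag{4.1}$$

In particular, $R$ is stable under $\leftharpoonup H$, and it is a right $H$-module via

$$\varphi\cdot a=S(a)\rightharpoonup\varphi.$$

Moreover $H^**R\subseteq R$. This follows from (4.1) and the formulas

$$a\rightharpoonup(\psi*\varphi)\leftharpoonup b=(a_1\rightharpoonup\psi\leftharpoonup b_1)*(a_2\rightharpoonup\varphi\leftharpoonup b_2),$$

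$$\xi*(\psi*\varphi)=\big((x^1\rightharpoonup\xi\leftharpoonup X^1)*(x^2\rightharpoonup\psi\leftharpoonup X^2)\big)*(x^3\rightharpoonup\varphi\leftharpoonup X^3).$$

We can thus define $\rho:R\to R\otimes H$, $\rho(\varphi)=\varphi_{(0)}\otimes\varphi_{(1)}$, by

$$\varphi_{(0)}(h)\,\varphi_{(1)}=(\mathrm{id}\otimes\varphi)(\Delta(h)U).$$

**Lemma 4.3.** *We have $(\mathrm{id}\otimes\varepsilon)\rho=\mathrm{id}$. For $\varphi\in R$ and $a,b\in H$,*

$$\rho(\varphi\cdot a)=\rho(\varphi)\cdot\Delta(a),\qquad (\varphi_{(0)}\leftharpoonup b)\otimes\varphi_{(1)}=(1\otimes b_1)\,\rho(\varphi\leftharpoonup b_2),\tag{4.2}$$

$$(\rho\otimes\mathrm{id})\rho(\varphi)=(1\otimes Y^1\otimes Y^2)\,\big[(\mathrm{id}\otimes\Delta)\rho(\varphi\leftharpoonup Y^3)\big]\cdot\Phi,\tag{4.3}$$

$$\big[(\mathrm{id}\otimes\Delta)\rho(\varphi)\big]\cdot\Phi=(1\otimes y^1\otimes y^2)\,(\rho\otimes\mathrm{id})\rho(\varphi\leftharpoonup y^3).\tag{4.4}$$

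*Proof.* The first assertion holds because $(\varepsilon\otimes\mathrm{id})(U)=1$. The first formula in (4.2) follows from (2.11), and the second from the multiplicativity of $\Delta$.

Evaluate the first tensor factor at $h$. Then $(\rho\otimes\mathrm{id})\rho(\varphi)$ and $[(\mathrm{id}\otimes\Delta)\rho(\varphi)]\cdot\Phi$ become the images under $\mathrm{id}\otimes\mathrm{id}\otimes\varphi$ of

$$(\mathrm{id}\otimes\Delta)(\Delta(h)U)(1\otimes U)$$

and

$$(\Delta\otimes\mathrm{id})\big(\Delta(hS(X^1))U\big)(X^2\otimes X^3\otimes1),$$

respectively. By (2.1) and (2.12), the first element is $\Phi$ times the second. This proves (4.3) and (4.4). $\square$

In analogy with the projection $\overline E$ of [BC, §4], define

$$P:R\to R,\qquad P(\varphi)=\varphi_{(0)}\cdot\beta S(\varphi_{(1)}).$$

**Lemma 4.4.** *Suppose that $R\ne0$, and put $R_0=P(R)\cdot K$.*

(i) *$P\ne0$, and $P(\varphi\cdot a)=\varepsilon(a)P(\varphi)$.*

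(ii) *$R_0\leftharpoonup H\subseteq R_0$ and $\rho(R_0)\subseteq R_0\otimes K$.*

*Proof.* (i) The formula follows from (4.2) and (2.3).

Apply the map $\psi\otimes c\otimes c'\mapsto\psi\cdot\beta S(c)\alpha c'$ to (4.4). By (2.3) and (2.4), we obtain

$$\varphi=P\big((\varphi\leftharpoonup y^3)_{(0)}\big)\cdot S(y^1)\alpha y^2(\varphi\leftharpoonup y^3)_{(1)}.$$

Hence $P\neq0$.

(ii) The second formula in (4.2) gives

$$P(\varphi)\leftharpoonup b=P(\varphi\leftharpoonup b_2)\cdot S(b_1).$$

The two actions on $R$ commute, so the first inclusion follows.

Next, (4.2), (4.3) and Lemma 2.2 give

$$\rho(P(\varphi))=\rho(\varphi_{(0)})\cdot\Delta(\beta S(\varphi_{(1)}))=\big(P(\varphi\leftharpoonup Y^3)\otimes Y^1\big)\cdot w\,\Delta(S(Y^2)).$$

Since $H$ is reduced, this lies in $R_0\otimes K$. We conclude using (4.2) and $\Delta(K)\subseteq K\otimes K$. $\square$

**Theorem 4.5.** *If $H^{*\mathrm{rat}}\neq0$, then the antipode of $H$ is bijective.*

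*Proof. Injectivity.* By Lemma 4.4(i), there is a non-zero $\Theta\in R^*$ with $\Theta(\varphi\cdot a)=\varepsilon(a)\Theta(\varphi)$. The map

$$\eta=(\Theta\otimes\mathrm{id})\rho:R\to H$$

is right $H$-linear, and $\varepsilon\eta=\Theta$. Thus $I=H\eta(R)$ is a non-zero two-sided ideal.

Applying $\Theta\otimes\mathrm{id}\otimes\mathrm{id}$ to (4.4) gives

$$\Delta(\eta(\varphi))=(y^1\otimes y^2)(\eta\otimes\mathrm{id})\rho(\varphi\leftharpoonup y^3)\in I\otimes H.$$

So $I=H$ by Lemma 2.3. If $S(a)=0$, then $R\cdot a=0$. Hence $Ia=0$, and $a=0$.

*Surjectivity.* Let $J\subseteq H$ be the annihilator of $R_0$. By Lemma 4.4, $J$ is a proper left ideal, $JS(K)\subseteq J$, and $\Delta(J)U\subseteq H\otimes J$.

From (2.7) and (2.4) we get

$$S(U^1)\alpha U^2=S(T^2)S(\beta)S(T^1)=S(T^1\beta T^2)=1.$$

Consequently, for $h\in J$,

$$\varepsilon(h)1=S(h_1U^1)\alpha h_2U^2\in J,$$

and so $\varepsilon(J)=0$.

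Since $(\mathrm{id}\otimes\varepsilon)(U)=\alpha$, the inclusion $\Delta(J)U\subseteq H\otimes J$ now gives $J\alpha=0$. We have

$$h=\big(hS(x^1)\alpha\big)\,x^2\beta S(x^3)\qquad(h\in H),\tag{4.5}$$

and $JS(x^1)\subseteq J$. Hence $J=0$.

Thus $R_0$ separates the points of $H$. Since $\rho(R_0)\subseteq R_0\otimes K$, it follows that $\Delta(h)U\in K\otimes H$ for every $h\in H$. Applying $\mathrm{id}\otimes\varepsilon$ gives $H\alpha\subseteq K$. Now (4.5) shows that $H=K$. $\square$

## 5. Cointegrals on quasi-Hopf algebras

In this section $S$ is bijective, so $H$ is reduced and $K=H$. Lemma 4.2 now says that

$$R=\{\varphi\mid h\mapsto(\mathrm{id}\otimes\varphi)(x\Delta(h)y)\text{ has finite rank for all }x,y\in H\otimes H\}.\tag{5.1}$$

This description involves neither $\Phi$ nor $S$.

Let $R'$ be the corresponding space for $H^{\rm cop}$; it is defined with $\varphi\otimes\mathrm{id}$ in place of $\mathrm{id}\otimes\varphi$. Both $R$ and $R'$ are sub-bimodules of $H^*$. By Section 4, $H^**R\subseteq R$ and $R'*H^*\subseteq R'$.

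**Proposition 5.1.** *Suppose that $R\ne0$. Then $R=R'$, and the restriction map $R\to W^*$ is surjective for every finite dimensional subspace $W\subseteq H$. For every $\varphi\in R$ there are $e,e'\in R$ with $e*\varphi=\varphi=\varphi*e'$.*

*Proof.* By (2.6), $\varphi\circ S\in R'$ whenever $\varphi\in R$. So $R'\ne0$.

The annihilators of $R$ and $R'$ in $H$ are proper ideals that satisfy the hypothesis of Lemma 2.3. Hence they vanish. This gives the surjectivity of the restriction maps, for both $R$ and $R'$.

For $\varphi\in R$, choose $e\in R'$ that agrees with $\varepsilon$ on the finite dimensional space $(\mathrm{id}\otimes\varphi)\Delta(H)$. Then $\varphi=e*\varphi\in R'$. The reverse inclusion and the existence of $e'$ follow by symmetry. $\square$

Following [HN], put

$$V=S^{-1}(F^2p^2)\otimes S^{-1}(F^1p^1).$$

**Definition 5.2** ([BC, §4]). A *left cointegral* on $H$ is a functional $\overline\lambda\in H^*$ such that, for all $h\in H$,

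$$\overline\lambda(V^2h_2U^2)\,V^1h_1U^1=\overline\lambda\big(S^{-1}(X^1_1p^1)\,h\,S(S(X^3)F^1)\big)\,X^1_2p^2S(X^2)F^2.\tag{5.2}$$

In [BC] these are called alternative left cointegrals. For a Hopf algebra, (5.2) is the equation $\overline\lambda(h_2)h_1=\overline\lambda(h)1$.

Recall that a *quasi-Hopf bimodule* is an $H$-bimodule $M$ with a counital bimodule map $\varrho:M\to M\otimes H$ such that

$$\Phi\cdot(\varrho\otimes\mathrm{id})\varrho(m)=(\mathrm{id}\otimes\Delta)\varrho(m)\cdot\Phi.$$

We use two results about such $M$, both valid in any dimension.

**(A)** ([HN, Theorem 3.8].) The space $L\subseteq M$ of coinvariants has a left $H$-action $\triangleright$, and $n\otimes h\mapsto n\cdot h$ is an isomorphism $L\otimes H\to M$. Under this isomorphism,

$$a\cdot(n\otimes h)\cdot b=(a_1\triangleright n)\otimes a_2hb,\qquad \varrho(n\otimes h)=(x^1\triangleright n)\otimes x^2h_1\otimes x^3h_2.$$

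**(B)** ([BC, §4].) The space $L$ is linearly isomorphic to the space of all $m\in M$ such that

$$\varrho(m)=X^1_1p^1\cdot m\cdot S(X^3)F^1\otimes X^1_2p^2S(X^2)F^2.$$

**Lemma 5.3.** *The space $R$ is a quasi-Hopf bimodule, with*

$$(a\cdot\varphi\cdot b)(h)=\varphi(S^{-1}(a)hS(b)),\qquad \varrho(\varphi)=\varphi_{[0]}\otimes\varphi_{[1]},$$

*where $\varphi_{[0]}(h)\varphi_{[1]}=(\mathrm{id}\otimes\varphi)(V\Delta(h)U)$. Its space of coinvariants is isomorphic to the space of left cointegrals on $H$.*

*Proof.* As in [HN], we have

$$(1\otimes S^{-1}(a))V=(a_2\otimes1)V\Delta(S^{-1}(a_1)),\tag{5.3}$$

$$(X^2\otimes X^3\otimes1)(1\otimes V)(\mathrm{id}\otimes\Delta)\big(V\Delta(S^{-1}(X^1))\big)=(\Delta\otimes\mathrm{id})(V)\Phi^{-1}.\tag{5.4}$$

To check these, reverse the tensor factors and apply $S$ to each of them. This sends $V$ to $Fp$. By (2.6) and (2.7), it turns (5.3) into the first formula of (2.8). It turns (5.4) into an equivalent form of the identity ([HN1], [BC, §2])

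$$\Phi(\Delta\otimes\mathrm{id})(p)(p\otimes1)=(\mathrm{id}\otimes\Delta)(\Delta(x^1)p)(1\otimes F^{-1})(1\otimes S(x^3)\otimes S(x^2)).$$

The map $\varrho$ takes values in $R\otimes H$ because $H^**R\subseteq R$. It is counital because $(\varepsilon\otimes\mathrm{id})(U)=(\varepsilon\otimes\mathrm{id})(V)=1$. It is a bimodule map by (2.11) and (5.3).

Evaluate $\Phi\cdot(\varrho\otimes\mathrm{id})\varrho(\varphi)$ and $(\mathrm{id}\otimes\Delta)\varrho(\varphi)\cdot\Phi$ at $h$. By (5.4), (2.1) and (2.12), both give the image under $\mathrm{id}\otimes\mathrm{id}\otimes\varphi$ of

$$(\Delta\otimes\mathrm{id})\big(V\Delta(hS(X^1))U\big)(X^2\otimes X^3\otimes1).$$

So $R$ is a quasi-Hopf bimodule.

By (2.10), the same operation of reversing factors and applying $S$ sends $(S^{-1}(T^2)\otimes1)V\Delta(S^{-1}(T^1))$ to $F$. So this element is invertible. Together with (5.3) and (2.11), this gives

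$$H\otimes H=\operatorname{span}\,(H\otimes1)V\Delta(H)=\operatorname{span}\,\Delta(H)U(H\otimes1).\tag{5.5}$$

If $\overline\lambda$ is a left cointegral, then the right hand side of (5.2) has finite rank as a function of $h$. Thus $\overline\lambda\in R$, by (5.5). For elements of $R$, equation (5.2) is exactly the condition in (B). $\square$

**Theorem 5.4.** *Suppose that $R\neq0$. Then the space of left cointegrals on $H$ has dimension one. There are $\lambda\in R$ and an algebra map $\mu:H\to k$ such that $h\mapsto h\rightharpoonup\lambda$ and $h\mapsto\lambda\leftharpoonup h$ are bijections $H\to R$, and*

$$\lambda(S^{-1}(a)h)=\mu(a_1)\lambda(hS(a_2))\qquad(a,h\in H).\tag{5.6}$$

*Proof.* Use (A) to identify $R$ with $L\otimes H$, where $L\ne0$. Put

$$D=L^*\otimes R\subseteq(L\otimes H)^*=R^*.$$

We will show that $D$ consists precisely of the evaluations $\mathrm{ev}_h:\varphi\mapsto\varphi(h)$.

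By the formulas in (A), $D$ is stable under the transposes of both actions of $H$ on $R$. For $\Theta=\xi\otimes\psi\in D$,

$$(\Theta\otimes\mathrm{id})\varrho(n\otimes h)=\xi(x^1\triangleright n)\,\psi(x^2h_1)\,x^3h_2.$$

Since $\psi\in R'$ by Proposition 5.1, this map has finite rank. Its composite with any $f\in H^*$ belongs to $D$, because $R'*H^*\subseteq R'$.

By (5.5), there are finitely many $c,d,c',d'\in H$ such that

$$\Delta(h)=\sum(c\otimes1)V\Delta(dhd')U(c'\otimes1)$$

for all $h$. Hence, for $f\in H^*$ and $\varphi\in R$,

$$f*\varphi=\sum f(c\varphi_{[1]}c')\;d'\rightharpoonup\varphi_{[0]}\leftharpoonup d.$$

It follows that every $\Theta\in D$ has the following two properties.

(a) There is a finite dimensional $W\subseteq H$ such that $\Theta(f*\varphi)=0$ whenever $f(W)=0$ and $\varphi\in R$.

(b) For each $f\in H^*$, the functional $\varphi\mapsto\Theta(f*\varphi)$ belongs to $D$.

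Let $f\in R$ vanish on $W$. By Proposition 5.1, $f=f*e'$ for some $e'\in R$, so (a) gives $\Theta(f)=0$. Thus $\Theta$ factors through the surjection $R\to W^*$. In other words, $\Theta=\mathrm{ev}_h$ for some $h\in W$.

The map $h\mapsto\mathrm{ev}_h$ is injective, so we may regard $D$ as a non-zero subspace of $H$. It is a two-sided ideal, since it is stable under both actions. By (b), $\Delta(D)\subseteq H\otimes D$. Lemma 2.3 now gives

$$L^*\otimes R=D=H.\tag{5.7}$$

Let $H$ act on (5.7) by $(b\Theta)(\varphi)=\Theta(\varphi\cdot b)$. On the right hand side, the action is $h\mapsto hS(b)$, so we have a free module of rank one. On the left hand side, it is $\xi\otimes\psi\mapsto\xi\otimes(b\rightharpoonup\psi)$. By (A) and the bijectivity of $S$, the module $(R,\rightharpoonup)$ is free on a basis of $L$.

Dividing both sides by the action of $\ker\varepsilon$ therefore gives $L^*\otimes L\cong k$. Hence $\dim L=1$, and the first assertion follows from Lemma 5.3.

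Write $L=k\lambda$ and $a\triangleright\lambda=\mu(a)\lambda$. Then (A) gives (5.6), and shows that $h\mapsto h\rightharpoonup\lambda$ is bijective.

By (2.3) and (2.4), $\mu^{-1}:=\mu S$ is a convolution inverse of $\mu$. By (2.1), the algebra maps $a\mapsto\mu(a_1)a_2$ and $a\mapsto\mu^{-1}(a_1)a_2$ are inverse to each other up to inner automorphisms. They are therefore bijective. Now (5.6) shows that $h\mapsto\lambda\leftharpoonup h$ is bijective too. $\square$

The Main Theorem follows from Theorem 4.5, Lemma 5.3 and Theorem 5.4.

## 6. Applications

We say that $H$ *has a cointegral* if $H^{*\mathrm{rat}}\ne0$. By Theorem 4.5 and Proposition 5.1, this condition is left-right symmetric.

Our first application is Radford's formula. It is known for finite dimensional quasi-Hopf algebras [HN] and for co-Frobenius Hopf algebras [BBT].

**Theorem 6.1.** *Suppose that $H$ has a cointegral, and let $\mu$ be as in Theorem 5.4. There is an invertible $g\in H$ such that, for all $h\in H$,*

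$$S^4(h)=g\,\big(\mu^{-1}(h_{11})\,h_{12}\,\mu(h_2)\big)\,g^{-1}.$$

*Proof.* For an algebra map $\nu:H\to k$, put $l_\nu(h)=\nu(h_1)h_2$ and $r_\nu(h)=h_1\nu(h_2)$. Write $\sim$ for equality up to an inner automorphism.

By (5.6), $\lambda(ah)=\lambda(h\chi(a))$, where $\chi=Sl_\mu S$. By (2.6), $\chi\sim S^2r_{\mu^{-1}}$.

Apply Theorem 5.4 to $H^{\rm cop}$, whose antipode is $S^{-1}$ and whose rational dual is $R'=R$. We obtain a second free generator $\lambda'$ of $(R,\rightharpoonup)$. Its associated automorphism satisfies $\chi'\sim S^{-2}l_\nu$ for some algebra map $\nu:H\to k$.

Two free generators differ by a unit, so $\lambda'=u\rightharpoonup\lambda$ with $u$ invertible. Consequently $\chi'=u\chi(\cdot)u^{-1}$. Composing with $\varepsilon$ gives $\nu=\mu^{-1}$. Thus $S^4r_{\mu^{-1}}\sim l_{\mu^{-1}}$, and so $S^4\sim l_{\mu^{-1}}r_\mu$. $\square$

**Corollary 6.2.** *Suppose that $H$ has a cointegral. Let $B\subseteq H$ be a subalgebra which is a quasi-Hopf algebra for the restricted comultiplication. Then $B$ has a cointegral, and its antipode is bijective.*

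*Proof.* By Proposition 5.1, there is $\varphi\in H^{*\mathrm{rat}}$ with $\varphi(1)\ne0$. By (5.1), its restriction to $B$ is rational. Now apply Theorem 4.5. $\square$

The definition of a cointegral refers to the underlying vector space of $H$. Nevertheless, its existence is a property of the monoidal category ${}_H\mathcal M$ of all left modules. For the behaviour of integrals under twists and Galois objects in the coassociative case, see [AEGN, Y, DC].

**Theorem 6.3.** *Let $H$ and $H'$ be quasi-Hopf algebras such that ${}_H\mathcal M$ and ${}_{H'}\mathcal M$ are equivalent as $k$-linear monoidal categories. Then $H$ has a cointegral if and only if $H'$ has one.*

*Proof.* By Morita theory, we may assume that $H'=eM_n(H)e$ for an idempotent $e$, and that the equivalence is $M\mapsto eM^n$.

Every linear endomorphism of $M\otimes N$ that is natural in the modules $M$ and $N$ is multiplication by an element of $H\otimes H$. So the natural isomorphism

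$$eM^n\otimes eN^n\cong e(M\otimes N)^n$$

and its inverse are given by rectangular matrices over $H\otimes H$. This isomorphism is $H'$-linear. Hence there are rectangular matrices $C,C'$ over $H\otimes H$ such that

$$\Delta'(h')=C\,\Delta(h')\,C'\qquad(h'\in H').$$

Here $\Delta$ is applied entrywise, and $H'\otimes H'\subseteq M_{n^2}(H\otimes H)$.

Suppose that $H$ has a cointegral. For $\var\in H^{*\mathrm{rat}}$, define $\varphi_{ij}\in H'^*$ by $\varphi_{ij}(h')=\varphi(h'_{ij})$. For fixed $x,y\in H'\otimes H'$, each matrix entry of $(\mathrm{id}\otimes\varphi_{ij})(x\Delta'(h')y)$ is a finite sum of terms

$$(\mathrm{id}\otimes\varphi)(x'\Delta(h'_{rs})y'),$$

with $x',y'\in H\otimes H$ independent of $h'$. By (5.1), $\varphi_{ij}$ is rational. By Proposition 5.1, some $\varphi_{ij}$ is non-zero.

The converse follows by symmetry. $\square$

## References

[AEGN] E. Aljadeff, P. Etingof, S. Gelaki, D. Nikshych, On twisting of finite-dimensional Hopf algebras, *J. Algebra* 256 (2002).

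[BBT] M. Beattie, D. Bulacu, B. Torrecillas, Radford's $S^4$ formula for co-Frobenius Hopf algebras, *J. Algebra* 307 (2007).

[BC] D. Bulacu, S. Caenepeel, Integrals for (dual) quasi-Hopf algebras. Applications, arXiv:math/0110063.

[BC2] D. Bulacu, S. Caenepeel, On integrals and cointegrals for quasi-Hopf algebras, arXiv:1103.2263.

[BDGN] M. Beattie, S. Dăscălescu, L. Grünenfelder, C. Năstăsescu, Finiteness conditions, co-Frobenius Hopf algebras, and quantum groups, *J. Algebra* 200 (1998).

[BGR] J. Berger, A. M. Gainutdinov, I. Runkel, Monadic cointegrals and applications to quasi-Hopf algebras, arXiv:2003.13307.

[BIR] M. Beattie, M. Iovanov, Ş. Raianu, The antipode of a dual quasi-Hopf algebra with nonzero integrals is bijective, *Algebr. Represent. Theory* 12 (2009).

[D] V. G. Drinfeld, Quasi-Hopf algebras, *Leningrad Math. J.* 1 (1990).

[DC] K. De Commer, Galois objects for algebraic quantum groups, *J. Algebra* 321 (2009).

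[HN] F. Hausser, F. Nill, Integral theory for quasi-Hopf algebras, arXiv:math/9904164.

[HN1] F. Hausser, F. Nill, Diagonal crossed products by duals of quasi-quantum groups, *Rev. Math. Phys.* 11 (1999).

[R] D. E. Radford, Finiteness conditions for a Hopf algebra with a nonzero integral, *J. Algebra* 46 (1977).

[Sch] P. Schauenburg, Hopf algebra extensions and monoidal categories, in *New Directions in Hopf Algebras*, MSRI Publ. 43 (2002).

[SS] T. Shibata, K. Shimizu, Categorical aspects of cointegrals on quasi-Hopf algebras, arXiv:1812.03439.

[Su] J. B. Sullivan, The uniqueness of integrals for Hopf algebras and some existence theorems of integrals for commutative Hopf algebras, *J. Algebra* 19 (1971).

[Sw] M. E. Sweedler, *Hopf Algebras*, Benjamin, 1969.

[VD] A. Van Daele, An algebraic framework for group duality, *Adv. Math.* 140 (1998).

[Y] T. Yang, Drinfel'd twist of multiplier Hopf algebras, arXiv:1510.08501.
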